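\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title{\textbf{Exact Fluctuations in Unitary de Sitter Invariant Field Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Banks, Fischler, Torres and Wainwright described primordial fluctuations by commuting scalar and tensor operators on $S^3$, acting in a unitary representation of $SO(1,4)$, and used the symmetry to restrict their correlators. They left open whether theories with those correlators exist. We determine exactly which two- and three-point functions occur, by constructing non-perturbative models. Five cubic couplings are allowed. Every real value of the five is realized, for every scalar dimension $0<\Delta<3/2$, in a theory with positive metric, exact invariance, finite correlators of all orders and a unique invariant state. The tensor bispectrum can be purely parity violating and arbitrarily large, but it never contains the Einstein shape. For the tensor field we go on to every finite order $N$. Any small enough combination of bulk contact diagrams is exactly the set of connected correlators of a theory, through order $N$. Conversely, on any finite set of harmonics, the connected tensor correlators of every theory are contact diagrams. Thus no Ward identity relates different numbers of tensor operators, which answers a question of those authors.
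\end{abstract}

\tableofcontents

\section{Introduction}

Unitary de Sitter invariant field theory is a description of primordial fluctuations that makes no use of a bulk Lagrangian. It was proposed by Banks, Fischler, Torres and Wainwright (BFTW) \cite{bftw} as the limit of holographic inflation at a large number of e-foldings.\footnote{For later versions of that cosmology see \cite{hst}. We use none of its dynamics.} Its ingredients are a unitary representation of $SO(1,4)$, an invariant density matrix, and commuting operators $S$ and $T$ on the 3-sphere. The scalar $S$ belongs to the complementary series, and the tensor $T$ to the two graviton representations. BFTW argued that symmetry fixes the two- and three-point functions up to a few constants. They expected the three tensor shapes of Maldacena and Pimentel \cite{mp}, including the parity violating one, to appear with comparable weights. They did not give non-perturbative axioms or an exactly invariant interacting example, and they asked whether Ward identities connect correlators with different numbers of tensors.

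Symmetry gives only necessary conditions. An invariant three-point function belongs to a quantum theory only if it can be completed by higher correlators that are all invariant and jointly positive. Since the group is not compact, one cannot obtain such a completion by averaging a non-invariant one. Later work has produced perturbative correlators, positivity conditions, and exact models with special couplings (see section 2.2). To our knowledge it has not determined which couplings are possible.

In this paper we settle that question. We will show that {\it symmetry allows five cubic couplings, and every real value of these five occurs in an exactly invariant, positive, clustering theory.} So no positivity condition, at any order, can bound them. The allowed list differs from that of \cite{bftw}. The two helicities have independent amplitudes and couplings, $\langle SST\rangle$ vanishes, and the Einstein shape is absent from $\langle TTT\rangle$. The parity violating shape does occur, with any strength.

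For the tensor field we then treat all finite orders. We will show that {\it on any finite set of harmonics, the possible connected correlators of orders $3$ to $N$ lie in the linear space of bulk contact diagrams, and fill a neighborhood of its origin.} Near the Gaussian, correlators of different orders can therefore be chosen independently and with either sign. For example, there is a theory with a non-zero, purely parity odd bispectrum whose connected tensor correlators of orders $4$ to $N$ vanish identically.

In the next section we state the axioms, list the three-point functions they allow, and compare with earlier work. Section 3 constructs the model that realizes the list. Section 4 treats higher tensor correlators. In the Conclusions we describe the consequences and the limits of the results. Appendix A proves a moment estimate, and Appendix B contains the group theory.

\section{Fluctuations allowed by symmetry}

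Let $G$ be the identity component of $SO(1,4)$, and $K=SO(4)$. Points of $S^3$ are null vectors $\Omega=(1,\omega)$ in five dimensional Minkowski space, and $d\omega$ has total mass one. As an auxiliary space we use hyperbolic space $\HH=G/K$, with points $x_r(\omega)=(\cosh r,\,\omega\sinh r)$, origin $o$ at $r=0$, and volume element $dx=2\pi^2\sinh^3 r\,dr\,d\omega$. The distance $d$ between $x_r(\omega)$ and $x_{r'}(\omega')$ obeys
\begin{equation}\label{dist}
\cosh d=\cosh(r-r')+\tfrac12\sinh r\sinh r'\,|\omega-\omega'|^2,
\qquad e^{-d}\le \frac{8\,e^{-r-r'}}{|\omega-\omega'|^{2}} .
\end{equation}
The inequality holds because the first formula gives $\cosh d\ge\frac14|\omega-\omega'|^2\cosh(r+r')$. The letter $C$ denotes constants that may change from line to line.

The scalar has dimension $0<\Delta<3/2$. Its test functions form the space $V_S$ of smooth real functions $f$ of weight $3-\Delta$. The invariant inner product, and a covariant extension of $f$ to $\HH$, are
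\begin{equation}\label{phi}
(f,f')=\int\frac{f(\omega)f'(\omega')}{|\omega-\omega'|^{2\Delta}}\,d\omega\,d\omega',
\qquad
\phi_f(x)=\int\frac{f(\omega)\,d\omega}{(-2x\cdot\Omega)^{\Delta}} .
\end{equation}
The function $\phi_f$ is bounded, by Jensen's inequality and $\int(-x\cdot\Omega)^{-3}d\omega=1$.

The tensor is smeared with smooth transverse traceless tensors $h$ of weight $3$. These form $V_T=V_+\oplus V_-$, one summand for each helicity. We call a test function {\it finite} if it is a finite sum of harmonics on $S^3$. Each $h$ extends covariantly to a linearized Weyl tensor $w_h=w_h^+\oplus w_h^-$ on $\HH$. Here $w^\pm_h(x)$ is a symmetric traceless $3\times3$ matrix acting on the self-dual or anti-self-dual two-forms at $x$. We need four standard properties, recalled in Appendix B.
\begin{itemize}
\item[(W1)] The invariant inner product is $(h,h')=\int\tr(w_hw_{h'})\,dx$.
\item[(W2)] For each algebraic Weyl tensor $e$ at $x$ there is $k_{x,e}\in V_T$ with $(k_{x,e},h)=\tr(e\,w_h(x))$, and $gk_{x,e}=k_{gx,ge}$. Hence $\sup|w_h|\le C\|h\|$.
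\item[(W3)] If $h$ is finite, then $|w_h(x_r(\omega))|\le C_h\,e^{-3r}$.
\item[(W4)] $\int_G(gv,h)^2\,dg\le C\|v\|^2\|h\|^2$ for all $v,h$ in the Hilbert completion of $V_T$.
\end{itemize}

Commuting self-adjoint operators and a density matrix define a joint probability distribution, which is invariant if the density matrix is. We therefore make the framework of \cite{bftw} precise as follows. A {\it theory} is a probability space with a measure preserving action of $G$, together with real random variables $S(f)$ and $T(h)$, linear in the test functions, such that
\begin{itemize}
\item $g\in G$ carries $S(f)$ to $S(gf)$, and $T(h)$ to $T(gh)$;
\item the maps $S$ and $T$ are continuous from the $C^\infty$ topology to $L^p$, for every $p<\infty$.
\end{itemize}
Conversely, these data define a quantum theory. The Hilbert space is $L^2$, the group acts unitarily, the fields act by multiplication, and the constant function is an invariant state.

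We call a theory {\it clustering} if $\langle F\cdot gF'\rangle\to\langle F\rangle\langle F'\rangle$ as $g\to\infty$, for all $F,F'\in L^2$. The constants are then the only invariant vectors. There is also only one invariant density matrix. Indeed, its eigenspaces with non-zero eigenvalue are finite dimensional unitary representations of $G$, and these are trivial.

The representations $V_S,V_+,V_-$ are irreducible, non-trivial and inequivalent. By Schur's lemma the one-point functions and mixed two-point functions vanish, and each diagonal two-point function is a multiple of the inner product. If one of these three amplitudes is zero, the corresponding field vanishes. We assume they are positive and rescale the fields, so that
\begin{equation}\label{two}
\langle S(f)S(f')\rangle=(f,f'),\qquad \langle T(h)T(h')\rangle=(h,h').
\end{equation}
Our first result is the following.

\medskip\noindent{\bf Result I.} {\it In every theory there are real numbers $c,b_\pm,t_\pm$ such that
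\begin{align}
\langle S(f_1)S(f_2)S(f_3)\rangle&=c\int\frac{f_1(\omega_1)f_2(\omega_2)f_3(\omega_3)}{\prod_{i<j}|\omega_i-\omega_j|^{\Delta}}\,d\omega_1d\omega_2d\omega_3,\label{sss}\\
\langle S(f_1)S(f_2)T(h)\rangle&=0,\label{sst}\\
\langle S(f)T(h_1)T(h_2)\rangle&=\sum_\pm b_\pm\int\phi_f\,\tr(w^\pm_{h_1}w^\pm_{h_2})\,dx,\label{stt}\\
\langle T(h_1)T(h_2)T(h_3)\rangle&=\sum_\pm t_\pm\int\tr(w^\pm_{h_1}w^\pm_{h_2}w^\pm_{h_3})\,dx.\label{ttt}
\end{align}
Conversely, for every $0<\Delta<3/2$ and every $(c,b_+,b_-,t_+,t_-)\in\mathbb R^5$ there is a clustering theory with these three-point functions.}
\medskip

The five integrals are invariant. The first converges because the kernel $|\omega-\omega'|^{-\Delta}$ is Hilbert--Schmidt, and the others converge by (W1) and (W2). None vanishes identically, as one sees by taking $f=1$ and a lowest tensor harmonic. Appendix B shows that there are no other invariant trilinear forms, which proves the first half of Result I. The converse is the substance of the result, and is proved in section 3.

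\subsection{Helicity and Parity}

To compare with the literature we pass to flat coordinates. Write $T(h)=\int\gamma_{ij}h_{ij}\,d^3y$, and expand $\gamma_{ij}$ in helicity tensors $e^\pm({\bf k})$ of unit norm. Inserting plane waves in formula \eqref{half} for $w_h$, and dropping the factor $(2\pi)^3\delta^3(\sum{\bf k}_i)$, we find
\begin{equation}\label{mom}
\langle\gamma_\pm\gamma_\pm\rangle=\frac1{k^3},\qquad
\langle\gamma_\pm\gamma_\pm\gamma_\pm\rangle=\frac{960\,t_\pm\,\tr(e_1^\pm e_2^\pm e_3^\pm)^*}{(k_1+k_2+k_3)^6},\qquad
\langle\gamma_\pm\gamma_\pm\gamma_\mp\rangle=0 .
\end{equation}
For $t_+=t_-$ this is the Weyl cubed shape of \cite{mp}. For $t_+=-t_-$ it is the parity odd shape.

The Einstein bispectrum of \cite{malda,mp} has a non-zero $++-$ component, so no combination containing it can occur. Likewise \eqref{sst} excludes the slow-roll $\langle\gamma\zeta\zeta\rangle$ correlator. There is no conflict with \cite{malda,mp}. In gravity a special conformal transformation must be accompanied by a field dependent diffeomorphism, and so acts non-linearly on $\gamma_{ij}$ \cite{nonlinear}. The operator $T$ of \cite{bftw} transforms linearly.

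\subsection{Comparison With Perturbative and Exact Constructions}

The shapes in Result I are not new. The tensor shapes appear in \cite{mp}, and the separation of spinning correlators into solutions of homogeneous and inhomogeneous Ward identities is developed in \cite{jain}. We include a short uniqueness proof because we need it for distributions, with no assumption about contact terms or singularities.

The parity odd shape drops out of expectation values when it is produced by a local action in the Bunch--Davies state of exact de Sitter space \cite{soda,mp}. A general no-go theorem of this kind is given in \cite{thav}. Parity odd bispectra have been obtained by breaking de Sitter symmetry \cite{broken}, and in $\alpha$-vacua \cite{gong}. Those calculations are first order in the coupling. Result I shows that exact symmetry, positivity and clustering together do not forbid the parity odd shape. The assumptions about bulk evolution in the no-go theorems cannot be dropped.

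The non-perturbative cosmological bootstrap \cite{bootstrap} derives positivity conditions on four-point functions, but does not construct solutions with given couplings. Several exact models are known. Freivogel and Kleban obtained conformal scalar correlators from a Poisson distribution of bubbles \cite{fk}, and this is the closest antecedent of our scalar construction. Anninos, Denef, Monten and Sun built a Hilbert space for higher spin gravity from Gaussian bilinears, with couplings fixed by that structure \cite{adms}. There are solvable models in two bulk dimensions \cite{ds2}, where there is no graviton. Finally, every compact quotient $\Gamma\backslash G$ carries commuting covariant fields, an observation that underlies the bootstrap for hyperbolic manifolds \cite{hyp}. Our axioms are of the same kind as those used there and in \cite{abd}. In these quotients the dimensions and couplings are determined by $\Gamma$, and only countably many $\Delta$ occur for $SO(1,4)$. In our models the dimension and all the couplings are prescribed in advance.

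\section{The Random Cell model}

We cut $\HH$ into cells by random hyperplanes and give each cell an independent label. The scalar is the boundary limit of the labels. The tensor is radiated by random point sources, whose strength depends on the label of the cell that contains them. Independently colored cells were introduced in the Euclidean plane by Switzer \cite{switzer}, and hyperbolic Poisson hyperplanes are studied in \cite{hht}. Covariant first order equations driven by Poisson noise were used in flat space in \cite{aik}.

\subsection{Cells and Labels}

A hyperplane is the set of $x\in\HH$ orthogonal to a unit spacelike vector $(\sinh\tau,\,\theta\cosh\tau)$, with $\tau\ge0$ and $\theta\in S^3$. It separates $o$ from $x_r(\omega)$ when $\omega\cdot\theta>\tanh\tau/\tanh r$. We take a Poisson process of hyperplanes with the invariant intensity
\[
d\nu=\tfrac{3\pi}{2}\,\Delta\,\cosh^3\tau\,d\tau\,d\theta .
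\]
This normalization gives the Crofton formula
\begin{equation}\label{crofton}
\nu\{\text{hyperplanes separating $x$ from $x'$}\}=\Delta\,d(x,x').
\end{equation}
Indeed, the left side is invariant and additive along geodesics, so it is proportional to the distance. The constant follows from the limit $r\to0$ and $\int\max(\omega\cdot\theta,0)\,d\theta=2/(3\pi)$.

Each cell receives an independent copy of a bounded label $(s,a_+,a_-)$ with
\begin{equation}\label{labels}
\langle s\rangle=0,\quad\langle s^2\rangle=1,\quad\langle s^3\rangle=c,\qquad
a_\pm\ge0,\quad\langle a_\pm\rangle=1,\quad\langle s\,a_\pm\rangle=b_\pm .
\end{equation}
Such labels exist for all $c,b_\pm$. Choose $L>\max|b_\pm|$, and $0<p<1$ with $pL^2<1$. With probability $p/2$ set $s=L$ and $a_\pm=(1+b_\pm/L)/p$. With probability $p/2$ set $s=-L$ and $a_\pm=(1-b_\pm/L)/p$. Otherwise set $a_\pm=0$, and draw $s$ from a two-valued distribution with mean zero, variance $(1-pL^2)/(1-p)$ and third moment $c/(1-p)$. A two-valued distribution of mean zero can have any positive variance and any third moment.

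Write $s(x),a_\pm(x)$ for the label of the cell containing $x$. By \eqref{crofton}, two points share a cell with probability $e^{-\Delta d}$. A hyperplane that splits three points separates exactly two of the three pairs. So three points share a cell with probability $e^{-\Delta(d_{12}+d_{13}+d_{23})/2}$. A factor $s(x)$ averages to zero when no other point lies in its cell, and therefore
\begin{equation}\label{bulk}
\begin{gathered}
\langle s(x_1)s(x_2)\rangle=e^{-\Delta d_{12}},\qquad
\langle s(x_1)a_\pm(x_2)\rangle=b_\pm e^{-\Delta d_{12}},\\
\langle s(x_1)s(x_2)s(x_3)\rangle=c\,e^{-\Delta(d_{12}+d_{13}+d_{23})/2}.
\end{gathered}
\end{equation}

\subsection{The Scalar on the 3-sphere}

Define
\[
S_r(f)=(\sinh r)^\Delta\int f(\omega)\,s(x_r(\omega))\,d\omega .
\]
By \eqref{dist}, the quantity $e^{-d}\sinh r\sinh r'$ is at most $2|\omega-\omega'|^{-2}$, and tends to $|\omega-\omega'|^{-2}$ as $r,r'\to\infty$. Since $2\Delta<3$, dominated convergence gives $\langle S_r(f)S_{r'}(f')\rangle\to(f,f')$. Hence $S_r(f)$ is Cauchy in $L^2$, and its limit $S(f)$ satisfies \eqref{two}. In Appendix A we prove that, for even $n$ and uniformly in $r$,
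\begin{equation}\label{momentbound}
\langle S_r(f)^n\rangle\le\big(Cn\sup|f|\big)^n .
\end{equation}
The convergence therefore holds in every $L^p$, and $S$ has the required continuity. The same dominated convergence, applied to the last line of \eqref{bulk}, gives \eqref{sss}.

For fixed $x$ we have $e^{-d(x,x_r(\omega))}\sinh r\to(-2x\cdot\Omega)^{-1}$, uniformly in $\omega$. Thus
\begin{equation}\label{mixed}
\langle S(f)\,s(x)\rangle=\phi_f(x),\qquad\langle S(f)\,a_\pm(x)\rangle=b_\pm\,\phi_f(x).
\end{equation}
The regulator singled out the origin, but the limit is exactly covariant. The variable $S(f)$ lies in the closed linear span of the $s(x)$, and the first equation in \eqref{mixed} determines it uniquely within that span. This characterization is covariant, because $\phi_{gf}(gx)=\phi_f(x)$.

\subsection{The Tensor Modes}

For each helicity take an independent Poisson process of points $x_j\in\HH$, of unit density. Attach to each point a uniformly distributed unit two-form ${\bf n}_j$ of the corresponding duality, and a real charge $\eta_j$. The charges are independent and two-valued, with
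\[
\langle\eta\rangle=0,\qquad\langle\eta^2\rangle=\frac{15}2,\qquad
\langle\eta^3\rangle=\frac{105\,t_\pm}{8\,\langle a_\pm^{3/2}\rangle}.
\]
The tensor field is $T=T_++T_-$, where
\begin{equation}\label{Tdef}
T_\pm(h)=\sum_j\eta_j\,a_\pm(x_j)^{1/2}\;{\bf n}_j\cdot w^\pm_h(x_j)\,{\bf n}_j .
\end{equation}

Condition on the labelled cells. The part of the sum coming from a bounded region is then a compound Poisson variable. Its mean is zero, and its $m$th cumulant is
\[
\langle\eta^m\rangle\int a_\pm^{m/2}\;\overline{({\bf n}\cdot w_h^\pm{\bf n})^m}\;dx ,
\]
where the integral is over the region and the bar is the average over ${\bf n}$. For $m\ge2$, (W2) bounds this by $C^m\|h\|^{m-2}\int\tr w_h^2\,dx$, uniformly in the labels. Applying the bound to distant regions shows that \eqref{Tdef} converges in every $L^p$, independently of how $\HH$ is exhausted. So $T$ is covariant, and $\|T(h)\|_p\le C_p\|h\|$.

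For a symmetric traceless $3\times3$ matrix $w$,
\[
\overline{({\bf n}\cdot w{\bf n})^2}=\tfrac2{15}\tr w^2,\qquad
\overline{({\bf n}\cdot w{\bf n})^3}=\tfrac8{105}\tr w^3 .
\]
The first three conditional moments of $T(h)$ are therefore
\[
0,\qquad\sum_\pm\int a_\pm\tr(w_h^\pm)^2\,dx,\qquad
\sum_\pm\frac{t_\pm}{\langle a_\pm^{3/2}\rangle}\int a_\pm^{3/2}\tr(w_h^\pm)^3\,dx .
\]
Since $S$ depends only on the labelled cells, the first of these gives \eqref{sst}. Averaging the second and third, and polarizing in $h$, gives \eqref{two} and \eqref{ttt}. Multiplying the second by $S(f)$ and using \eqref{mixed} gives \eqref{stt}.

\subsection{Clustering}

It suffices to consider bounded $F,F'$ that depend only on the data in a ball $B$ about $o$, since these are dense in $L^2$. The data consist of the hyperplanes meeting $B$, the labels of the cells meeting $B$, and the sources in $B$.

The hyperplanes that separate $B$ from $gB$ have measure at least $\Delta\,d(o,go)-C$, which diverges as $g\to\infty$. Those that meet both balls have measure tending to zero. To see this, pass to a subsequence along which $go$ tends to a point of $S^3$. Almost every hyperplane avoids that point in its closure, and so eventually misses $gB$. Dominated convergence applies because the hyperplanes meeting $B$ have finite measure.

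Thus, with probability tending to one, some hyperplane separates the balls and none meets both. Conditionally on this event $F$ and $gF'$ are independent, since they involve disjoint sets of hyperplanes, cells and sources. The theory is clustering, and Result I is proved.

\section{Higher tensor correlators}

Let $\kappa_n(h)$ be the $n$th cumulant of $T(h)$. Its polarization is the connected $n$-point function, which we denote by the same symbol. By a {\it contact diagram} of order $n\ge3$ we mean a finite linear combination of the forms
\begin{equation}\label{contact}
I_{v,n}(h)=\int_G(gv,h)^n\,dg,\qquad v\in V_T\ \text{finite}.
\end{equation}
These converge by (W4). They are precisely the integrals over $\HH$ of invariant vertices of degree $n$ in $w_h$ and its covariant derivatives. The reason is that the functionals $(v,\cdot)$ with $v$ finite are the linear combinations of derivatives of $w_h$ at $o$ (Appendix B), and any homogeneous polynomial in them is a combination of $n$th powers. Equation \eqref{ttt} is an example.

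\medskip\noindent{\bf Result II.} {\it Fix $N\ge3$, finite test tensors $v_1,\dots,v_M$, and orders $3\le n_\alpha\le N$. For all sufficiently small real $\lambda_1,\dots,\lambda_M$ there is a clustering theory satisfying \eqref{two} in which
\[
\kappa_n(h)=\sum_{\alpha:\ n_\alpha=n}\lambda_\alpha\,I_{v_\alpha,n}(h)
\qquad\text{for all $h\in V_T$ and all $3\le n\le N$.}
\]}

\noindent{\bf Result III.} {\it Let $E$ be a finite dimensional space of finite test tensors. In every theory, and for every $n\ge3$, the restriction of $\kappa_n$ to $E$ equals the restriction of a contact diagram.}
\medskip

The equality in Result II is exact. There are no exchange or loop corrections of higher order in $\lambda$. Let $\mathcal C_n(E)$ be the space of restrictions to $E$ of contact diagrams of order $n$. Applying Result II to bases of these spaces, we conclude that {\it the possible values of $(\kappa_3,\dots,\kappa_N)$ on $E$ lie in $\mathcal C_3(E)\oplus\dots\oplus\mathcal C_N(E)$ and contain a neighborhood of its origin.}

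\subsection{A Model for Any Set of Contact Diagrams}

Poisson sources give cumulants of the form \eqref{contact}, but their even cumulants are positive. To remove this restriction we start from a Gaussian field, and replace some of its Gaussian noise by non-Gaussian noise at random places. This is possible only if the places do not crowd together. We therefore use a point process that has bounded density, yet cannot be told from a Poisson process through order $N$. For second order in the plane, such a process was given by Baddeley and Silverman \cite{bs}. The scalar plays no role here, and we take it to be an independent Gaussian field.

{\it The points.} Let $\Gamma\subset G$ be a cocompact lattice \cite{borel}. Choose a relatively compact Borel set $D$ with $G=\bigsqcup_{\gamma\in\Gamma}\gamma D$. We normalize $dg$ so that $D$ has volume one, which only rescales the $\lambda_\alpha$. Draw a coset $g_0\Gamma$ from the invariant probability measure on $G/\Gamma$. The sets $gD$ with $g\in g_0\Gamma$ then tile $G$.

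In each tile, independently, place $Q$ independent uniform points, where $Q$ is the number of fixed points of a random permutation of $N$ objects. Counting ordered $m$-tuples of fixed points gives
\[
Q\le N,\qquad\langle Q(Q-1)\cdots(Q-m+1)\rangle=1\quad(1\le m\le N).
\]
Give each point $g_j$ an independent uniform type $\alpha_j\in\{1,\dots,M\}$. For integrable functions $F_\alpha$ and $m\le N$, grouping the points by tiles gives the Poisson formula
\begin{equation}\label{factorial}
\Big\langle\sum_{j_1,\dots,j_m\ \rm distinct}\ \prod_{i=1}^mF_{\alpha_{j_i}}(g_{j_i})\Big\rangle
=\Big(\frac1M\sum_\alpha\int_GF_\alpha\,dg\Big)^m .
\end{equation}

{\it The bound on crowding.} There is a constant $\sigma>0$ such that every configuration obeys
\begin{equation}\label{bessel}
\sigma^2\sum_j(g_jv_{\alpha_j},h)^2\le\|h\|^2 .
\end{equation}
To prove this, let $U$ be a relatively compact open neighborhood of the closure of $D$. Sobolev's inequality bounds $\sup_D F^2$ by $C\sum_X\int_U(XF)^2$, for finitely many left invariant differential operators $X$. The same bound holds for $gD$ and $gU$. For $F(g)=(gv,h)$ we have $XF(g)=(gXv,h)$. The sets $gU$ with $g\in g_0\Gamma$ cover each point at most a fixed number of times, and each tile contains at most $N$ points. So the sum in \eqref{bessel} is at most $C\sum_{\alpha,X}\int_G(gXv_\alpha,h)^2dg$, and (W4) gives the claim. We write the left side of \eqref{bessel} as $(h,Rh)$, which defines a random operator $0\le R\le1$.

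{\it The charges.} Let $H_m$ be the Hermite polynomials, with $e^{z\xi-z^2/2}=\sum_mH_m(\xi)z^m/m!$. Since $H_0,\dots,H_N$ are linearly independent on $[-1,1]$, there are bounded functions $p_n$ supported there such that the standard Gaussian average of $p_nH_m$ is $\delta_{nm}$ for $0\le m\le N$. Put $\mu_\alpha=M\sigma^{-n_\alpha}\lambda_\alpha$. To a point of type $\alpha$ attach an independent charge $\xi_j$, whose density is $1+\mu_\alpha p_{n_\alpha}$ times the standard Gaussian. This is a probability density once $|\mu_\alpha|\sup|p_{n_\alpha}|\le1$, which is the only smallness condition we need. The charges have mean zero and variance one, and
\begin{equation}\label{psi}
\langle e^{z\xi}\rangle=e^{z^2/2}\big(1+\psi_\alpha(z)\big),\qquad
\psi_\alpha(z)=\mu_\alpha\frac{z^{n_\alpha}}{n_\alpha!}+O(z^{N+1}),
\end{equation}
with $\psi_\alpha$ entire.

{\it The field.} Let $Z$ be an independent Gaussian field on the completion of $V_T$, with covariance $(h,h')$. Define
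\begin{equation}\label{T2}
T(h)=\sum_j\xi_j\,y_j+Z\big(\sqrt{1-R}\;h\big),\qquad y_j=\sigma\,(g_jv_{\alpha_j},h).
\end{equation}
The sum converges in $L^2$ by \eqref{bessel}. The field is linear in $h$. It is covariant, because left translation of the points sends $R$ to $gRg^{-1}$.

Take $\|h\|\le1$, so that $\sum y_j^2\le1$. For $\zeta$ in a bounded set we then have $\sum_j|\psi_{\alpha_j}(\zeta y_j)|\le C|\zeta|^3$, uniformly in the configuration. Average first over the charges and $Z$. The Gaussian factors combine to a constant, and we get
\begin{equation}\label{mgf}
\langle e^{\zeta T(h)}\rangle=e^{\zeta^2\|h\|^2/2}\,\Big\langle\prod_j\big(1+\psi_{\alpha_j}(\zeta y_j)\big)\Big\rangle .
\end{equation}
The uniform bound justifies passing from finite sums to \eqref{T2}. It also shows that $\|T(h)\|_p\le C_p\|h\|$ for all $p$.

Now expand the product. The terms with more than $N$ factors of $\psi$ sum to $O(\zeta^{3N+3})$. By \eqref{factorial}, those with $m\le N$ factors contribute $J^m/m!$, where
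\[
J=\frac1M\sum_\alpha\int_G\psi_\alpha\big(\zeta\sigma(gv_\alpha,h)\big)\,dg
=\sum_\alpha\lambda_\alpha\frac{\zeta^{n_\alpha}}{n_\alpha!}I_{v_\alpha,n_\alpha}(h)+O(\zeta^{N+1}).
\]
The remainder in \eqref{psi} is integrable over $G$ by (W4). Hence
\[
\log\langle e^{\zeta T(h)}\rangle=\tfrac12\zeta^2\|h\|^2+J+O(\zeta^{N+1}),
\]
which gives the cumulants claimed in Result II.

Finally, the action of $G$ on the marked points is induced from a Bernoulli shift of $\Gamma$. Its invariant functions correspond to invariant functions of that shift, so they are constant. The Howe--Moore theorem \cite{hm} says that the matrix elements of a unitary representation of $G$ without invariant vectors vanish at infinity. So this action is clustering. The Gaussian fields cluster because their covariances vanish at infinity, and a product of clustering systems is clustering. This proves Result II.

\subsection{Completeness of the Contact Diagrams}

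We now prove Result III. The plan is to write $\kappa_n$ as an integral of Weyl tensors against an invariant kernel, and then integrate along the orbits of $G$. The obstacle is that $e^{-3r}$ just fails to be integrable on $\HH$. We first use the finiteness of higher moments to gain some room, and then regulate with the random cells.

{\it An $L^q$ bound.} By \eqref{two}, $T$ extends to the completion of $V_T$. Let $\Pi$ be the adjoint of the isometry $h\mapsto w_h$. It acts on arbitrary square integrable fields $u$ of algebraic Weyl tensors, and $\Pi w_h=h$. If $u$ is bounded with compact support, then $\Pi u=\int k_{x,u(x)}\,dx$. Invariance gives $\|T(k_{x,e})\|_{2n}\le C|e|$, with $C$ independent of $x$. Therefore
\[
\|T(\Pi u)\|_{2n}\le C\|u\|_{1},\qquad\|T(\Pi u)\|_2\le\|u\|_{2}.
\]
Riesz--Thorin interpolation gives $\|T(\Pi u)\|_n\le C\|u\|_q$, with $1/q=1-\frac1{2(n-1)}$, so that $1<q<2$.

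Let $\beta(u_1,\dots,u_n)$ be the joint cumulant of the $T(\Pi u_i)$. By H\"older's inequality, $|\beta|\le C\prod\|u_i\|_q$. For finite $h_i$, (W3) shows that $w_{h_i}\in L^q$, and we have $\kappa_n(h_1,\dots,h_n)=\beta(w_{h_1},\dots,w_{h_n})$. For bounded $u_i$ of compact support, $\beta$ is the integral of $u_1(x_1)\otimes\dots\otimes u_n(x_n)$ against the bounded invariant kernel
\[
\mathcal K({\bf x})[e_1\otimes\dots\otimes e_n]=\kappa_n(k_{x_1,e_1},\dots,k_{x_n,e_n}),\qquad{\bf x}=(x_1,\dots,x_n).
\]

{\it An invariant regulator.} Take the tessellation of section 3.1, with $\Delta$ replaced by $0<\epsilon\le1$. Let $\beta_\epsilon$ be the average over tessellations of
\[
\sum_{{\rm cells}\ Y}\beta(1_Yu_1,\dots,1_Yu_n).
\]
Since $n\ge q$, H\"older's inequality for sums gives $\sum_Y\prod_i\|1_Yu_i\|_q\le\prod_i\|u_i\|_q$. So $\beta_\epsilon$ is bounded on $L^q$, uniformly in $\epsilon$. Its kernel is $\chi_\epsilon\mathcal K$, where $\chi_\epsilon({\bf x})$ is the probability that all the $x_i$ share a cell. As $\epsilon\to0$ we have $\chi_\epsilon\to1$, so $\beta_\epsilon\to\beta$ on bounded fields of compact support. By density and the uniform bound, the same holds on all of $L^q$.

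By \eqref{crofton} and \eqref{dist},
\[
\chi_\epsilon\le\min_ie^{-\epsilon d(x_1,x_i)}\le C\prod_{i=2}^n\Big(\frac{e^{-r_1-r_i}}{|\omega_1-\omega_i|^2}\Big)^{\epsilon/(n-1)} .
\]
The decay (W3) cancels the growth of the volume, and the right side is integrable against $\prod dr_i\,d\omega_i$. Thus for finite $h_i$ the kernel integral converges absolutely. Truncating the $w_{h_i}$ to large balls shows that it equals $\beta_\epsilon(w_{h_1},\dots,w_{h_n})$.

{\it Integration along orbits.} Let $F\in{\rm Sym}^nE$ be annihilated by every contact diagram. Since ${\rm Sym}^nE$ is finite dimensional, it suffices to show that $\kappa_n(F)=0$. Polarizing \eqref{contact} in $v$ gives
\begin{equation}\label{annih}
\int_G(gv_1\otimes\dots\otimes gv_n,\,F)\,dg=0
\end{equation}
for all finite $v_i$. By (W4) the integral is continuous in the Hilbert norm of each $v_i$, so \eqref{annih} also holds for $v_i=k_{x_i,e_i}$.

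Let $w_F({\bf x})$ be the image of $F$ under $h\mapsto w_h$ in each factor, and set $\mathcal J=\chi_\epsilon\,\mathcal K[w_F]$. We have just seen that $\mathcal J$ is integrable, with integral $\beta_\epsilon(w_F)$. Let each $e_i$ run over an orthonormal basis at $x_i$. Invariance of $\chi_\epsilon$ and $\mathcal K$ gives
\[
\mathcal J(g{\bf x})=\chi_\epsilon({\bf x})\sum_{e_1,\dots,e_n}\mathcal K({\bf x})[e_1\otimes\dots\otimes e_n]\;
(gk_{x_1,e_1}\otimes\dots\otimes gk_{x_n,e_n},\,F).
\]
By \eqref{annih}, $\int_G\mathcal J(g{\bf x})\,dg=0$ for every ${\bf x}$. Fubini's theorem now gives
\[
\beta_\epsilon(w_F)=C\int dx_2\cdots dx_n\int_G\mathcal J(go,gx_2,\dots,gx_n)\,dg=0 .
\]
Letting $\epsilon\to0$ we find $\kappa_n(F)=0$. This proves Result III.

\subsection{The Restrictions in Result II Are Necessary}

Result I needs no smallness condition, but for $N\ge4$ one is unavoidable. If $\|h\|=1$, then
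\[
0\le\big\langle(T(h)^2-\kappa_3T(h)-1)^2\big\rangle=\kappa_4+2-\kappa_3^2 .
\]
In the ball coordinates of Appendix B, take
\[
w_h^+=\Big(\frac{3}{4\pi^2}\Big)^{1/2}(1-|y|^2)^3\,\frac{{\rm diag}(2,-1,-1)}{\sqrt6},\qquad w_h^-=0 .
\]
The integrals of $(1-|y|^2)^6$ and $(1-|y|^2)^9$ over $\HH$ are $4\pi^2/3$ and $8\pi^2/21$. So $\|h\|=1$ and $\kappa_3=t_+/(7\sqrt2\,\pi)$, and a vanishing trispectrum requires $|t_\pm|\le14\pi$. We do not claim that this constant is optimal. Nor can $N$ be taken infinite. By Marcinkiewicz's theorem \cite{marc}, a variable with only finitely many non-zero cumulants is Gaussian.

\section{Conclusions and Comparison With Inflation Models}

We have found the exact set of two- and three-point functions in the framework of \cite{bftw}. It is parametrized by the scalar dimension, three positive amplitudes and five real couplings, with no relations or inequalities among them. Demanding clustering and a unique invariant state removes nothing from this set.

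This confirms one expectation of BFTW and corrects another. The parity violating tensor bispectrum is consistent with exact invariance and positivity, and it can be the only tensor bispectrum. But the three shapes cannot have comparable non-zero weights, because the Einstein weight is zero. A mixed helicity bispectrum, or a non-zero $\langle SST\rangle$, would show that the observed fields do not transform linearly under an exact $SO(1,4)$. Maldacena's squeezed limit relations \cite{malda}, which were used in \cite{bftw} to reduce the number of parameters, do not follow from the axioms. The one for a soft graviton and two scalars contradicts \eqref{sst}.

The question about Ward identities has a negative answer. Suppose an analytic relation among finitely many normalized tensor correlators, evaluated on finitely many harmonics, holds in every theory. By Results II and III it holds identically on $\bigoplus_n\mathcal C_n(E)$, so it cannot tie one order to another. The two-point amplitudes can be rescaled freely as well. Nor is there a sign constraint near the Gaussian. In particular, a small tensor bispectrum does not force a non-zero trispectrum, in contrast to the Suyama--Yamaguchi inequality for local scalar non-Gaussianity \cite{sy}.

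Our results assume exact invariance and $\Delta>0$. They concern the operators that transform linearly, and a metric perturbation built non-linearly from these would have further terms in its correlators. Beyond third order we have treated only the tensor field. We do not claim that our models arise from holographic inflation, or from a local action in de Sitter space. They show that any further restriction on the five couplings must come from such dynamics.

\appendix
\section{The scalar has finite moments}

We prove \eqref{momentbound}. The method is the nearest neighbor estimate used for the Coulomb gas and for imaginary multiplicative chaos \cite{jsw}, with hyperplanes supplying the basic inequality.

Let $x_i=x_r(\omega_i)$ for $i=1,\dots,n$, with distinct $\omega_i$. Put $\delta_i=\min_{j\ne i}|\omega_i-\omega_j|$ and $\tau_i=\log(4/\delta_i)$. Let $B_i$ be the set of hyperplanes that separate $o$ from $x_i$ and have $\tau>\tau_i$.

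The directions of all points cut off from $o$ by the hyperplane $(\tau,\theta)$ lie in the cap $\omega\cdot\theta>\tanh\tau$. This cap has diameter $2/\cosh\tau<4e^{-\tau}$. So a hyperplane in $B_i$ cuts off $x_i$ and no other $x_j$. In particular the $B_i$ are disjoint.

The cap has angular radius $\vartheta$ with $\sin\vartheta=1/\cosh\tau$, and its measure is
\[
\frac2\pi\int_0^\vartheta\sin^2\vartheta'\,d\vartheta'=\frac{2}{3\pi\cosh^3\tau}\big(1+O(e^{-2\tau})\big).
\]
The same is true of the set of $\theta$ with $\omega_i\cdot\theta>\tanh\tau$. So the hyperplanes with $\tau\le\tau_i$ that separate $o$ from $x_i$ have measure at most $\Delta\tau_i+C$. By \eqref{crofton}, $\nu(B_i)\ge\Delta(r-\tau_i)-C$.

If the Poisson process contains a hyperplane of some $B_i$, then $x_i$ is alone in its cell, and the product of the labels averages to zero. Since $s$ is bounded,
\[
(\sinh r)^{n\Delta}\,\Big|\Big\langle\prod_is(x_i)\Big\rangle\Big|
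\le C^ne^{n\Delta r}e^{-\sum_i\nu(B_i)}\le C^n\prod_i\delta_i^{-\Delta}.
\]

For almost every configuration all distances are distinct. The map sending each point to its nearest neighbor then has only cycles of length two. There are at most $n^n$ such maps $j$. For each one, integrate $\prod_i|\omega_i-\omega_{j(i)}|^{-\Delta}$ over all configurations, starting from the leaves of its graph. Each point outside a cycle gives the constant $\int|\omega-\omega'|^{-\Delta}d\omega$. Each cycle gives $\int|\omega-\omega'|^{-2\Delta}d\omega$, which is finite because $\Delta<3/2$. The total is at most $(Cn)^n$, and \eqref{momentbound} follows.

\section{The Scalar and Graviton Representations}

\subsection{Realizations}

We use the following facts from the representation theory of $SO(1,4)$ \cite{reps}. The spaces $V_S$ and $V_\pm$ are the smooth vectors of unitary representations that remain irreducible after complexification. Under $K$, whose representations are labelled by two spins, they decompose into levels $m=0,1,2,\dots$, each occurring once:
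\begin{equation}\label{Ktypes}
V_S[m]=(\tfrac m2,\tfrac m2),\qquad V_+[m]=(2+\tfrac m2,\tfrac m2),\qquad V_-[m]=(\tfrac m2,2+\tfrac m2).
\end{equation}
The graviton representations $V_\pm$, called Class IV in \cite{bftw}, belong to the discrete series. Property (W4) is a consequence of Schur orthogonality for them. They are realized on square integrable, divergence free, self-dual or anti-self-dual Weyl tensors on $\HH$, with the norm (W1).

The divergence equation is conformally invariant, so this realization can be written explicitly. In the half-space metric $(dz^2+d{\bf y}^2)/z^2$, the orthonormal components are
\begin{equation}\label{half}
w_h^\pm(z,{\bf y})=2z^3\int\frac{d^3k}{(2\pi)^3}\,h^\pm({\bf k})\,e^{-kz+i{\bf k}\cdot{\bf y}},
\end{equation}
where $h^\pm$ is the helicity $\pm2$ part of $h$. Integration with the measure $z^{-4}dz\,d^3y$ gives \eqref{mom}.

In the unit ball, with $|y|=\tanh(r/2)$, the components are $w^+=(1-|y|^2)^3\Psi$, where $\Psi$ solves the flat equation $\partial^{AA'}\Psi_{ABCD}=0$. Level $m$ consists of the homogeneous polynomial solutions of degree $m$. This gives (W3). It also identifies the components of $h$ at level $m$ with the Taylor coefficients of order $m$ at $o$. Only level zero contributes to $w_h(o)$, which gives (W2) at $o$, and hence everywhere by covariance.

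\subsection{Trilinear Forms}

Let $\ell$ be a continuous invariant trilinear form on $V_1\times V_2\times V_3$, where each factor is $V_S$, $V_+$ or $V_-$. We complexify. Finite vectors are dense, the finite vectors of $V_1$ are generated by $V_1[0]$, and invariance lets us move generators from the first argument onto the other two. So $\ell$ is determined by its $K$ invariant restrictions $\ell_{mm'}$ to $V_1[0]\otimes V_2[m]\otimes V_3[m']$.

If one factor is $V_S$, take it to be $V_1$. Then $V_1[0]$ is trivial, and $\ell_{mm'}$ vanishes unless $V_2[m]$ and $V_3[m']$ are equivalent. The three lists in \eqref{Ktypes} are disjoint, so $V_2=V_3$. This excludes $SST_\pm$ and $ST_+T_-$.

Next take $V_1=V_2=V_+$ and $V_3=V_-$. Since $V_1[0]=(2,0)$, the second spins of the other factors must agree, so $m/2=2+m'/2$. Their first spins then differ by $4$, and cannot couple to spin $2$. This excludes $T_+T_+T_-$, and by reflection $T_-T_-T_+$.

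The remaining cases are $SSS$, $ST_\pm T_\pm$ and $T_\pm T_\pm T_\pm$. In each, $V_2=V_3$ and $V_1[0]$ has a vanishing spin, so only $m=m'$ contributes. Moreover $V_1[0]$ occurs exactly once in each $V_2[m]\otimes V_2[m]$. We show that $\ell_{00}$ determines every $\ell_{mm}$.

Represent the spins $(j,j')$ by polynomials of degrees $(2j,2j')$ in two spinors $\lambda,\tilde\lambda$. The boosts transform as $(\frac12,\frac12)$ and change the level by one. By $K$ covariance, their raising part is a multiple of multiplication by $\lambda_A\tilde\lambda_{A'}$. The multiple is non-zero at each level, by irreducibility. Consider the quadratic Casimir operator $\mathcal Q$ on $V_2\otimes V_2$. Its component from level $(m,m)$ to level $(m+1,m+1)$ is a non-zero multiple of multiplication by $(\lambda^A\lambda'_A)(\tilde\lambda^{A'}\tilde\lambda'_{A'})$. This map is injective and commutes with $K$, so it takes the copy of $V_1[0]$ at one level onto the copy at the next.

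Invariance gives $\ell(v,\mathcal Q\,F)=q_1\,\ell(v,F)$, where $q_1$ is the Casimir eigenvalue of $V_1$. Taking $F$ at level $(m,m)$ expresses $\ell_{m+1,m+1}$ through lower levels. Hence each of the five remaining cases has at most one invariant form, up to scale. The five non-zero integrals in Result I therefore exhaust the possibilities.

\end{document}
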